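\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dt}{\delta}
\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
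\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\CA}{$C^*$-algebra}
\newcommand{\SCA}{$C^*$-subalgebra}

\title{Strict comparison and tracial nuclear dimension of simple \CA s}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a unital separable simple infinite dimensional \CA\ has finite tracial nuclear dimension if and only if it has strict comparison and a tracial form of the completely positive approximation property. For an exact \CA\ satisfying the UCT, this happens precisely when it has strict comparison, its traces are amenable, and it is nuclear or has property (SP). We also characterize, without the UCT, the exact simple \CA s of tracial rank zero. Neither of the last two results holds without exactness.
\end{abstract}

\section{Introduction}

The Toms--Winter conjecture asserts that finite nuclear dimension, $\cZ$-stability and strict comparison coincide for separable simple non-elementary nuclear \CA s. The equivalence of the first two conditions was completed, in the unital case, in \cite{CETWW}. The passage from strict comparison to $\cZ$-stability was obtained in the 2026 preprints \cite{OAI} and \cite{Th, EHSSTW}.

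Tracial approximation, which began with Lin's tracially AF algebras \cite{L01}, also applies to non-nuclear \CA s (see \cite{D00}). Fu and Lin \cite{FL} introduced asymptotical tracial approximation in order to find a tracial form of the conjecture. Let $A$ be a unital separable simple infinite dimensional \CA. Their main result \cite[Theorem 9.3]{FL} says that $A$ has finite tracial nuclear dimension if and only if it is asymptotically tracially nuclear and asymptotically tracially $\cZ$-stable. They show that strict comparison is necessary, but it is not among their equivalent conditions. Moreover, each of those conditions presupposes an approximation of $A$ in norm by other \CA s.

Our aim is to recognize finite tracial nuclear dimension from $A$ itself. We first complete the tracial Toms--Winter conjecture: $A$ has finite tracial nuclear dimension if and only if it has strict comparison and the tracial completely positive approximation property, or tracial CPAP (see Definition \ref{DCPAP} and Theorem \ref{TMain} below). The proof builds simple nuclear models of $A$ which inherit strict comparison, and then applies the nuclear theorem.

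One would like to replace the tracial CPAP by a condition on traces, and most of the paper is devoted to this. We show that, \emph{if $A$ is exact and satisfies the UCT, then $A$ has finite tracial nuclear dimension if and only if $A$ has strict comparison, all its traces are amenable, and $A$ is nuclear or has property (SP)} (Theorem \ref{TExact}). Without the UCT, we show that an exact $A$ with a trace has tracial rank zero if and only if it has real rank zero and strict comparison and all its traces are quasidiagonal (Theorem \ref{TTAF}). For non-exact algebras both statements are false, even if the tracial von Neumann algebras are required to be hyperfinite. Indeed, we construct a simple quasidiagonal UHF-stable \CA\ of real rank zero which satisfies the UCT, whose unique trace generates the hyperfinite II$_1$ factor, and whose tracial nuclear dimension is infinite (Theorem \ref{TExample}). We do not know whether the UCT can be omitted altogether from Theorem \ref{TExact}.

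Theorem \ref{TTAF} extends results of Winter \cite{W06} and Matui and Sato \cite{MS14} for nuclear algebras. For finite nuclear $\cZ$-stable algebras of real rank zero, a recent preprint of Lin \cite[Theorem 13.8]{L26} dispenses with the condition on traces. The case of a unique trace is also accessible through Brown's criterion \cite{Br} and the results on locally finite dimensional traces in the preprint \cite{MA}. We use neither of these two preprints. Brown \cite{Br} gave simple quasidiagonal algebras of real rank zero which are not tracially AF because they have a non-hyperfinite tracial representation. That obstruction is absent from our example.

Section 2 fixes notation and states the main results that we quote. Section 3 constructs the nuclear models. Section 4 derives the tracial CPAP from amenability of traces, and Section 5 treats real rank zero. Section 6 contains the non-exact example. The results are combined in Section 7, which is the only place where the solution of the Toms--Winter conjecture is used.

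\section{Preliminary}

\begin{nota}
Throughout, $A$ is a unital separable simple infinite dimensional \CA. We write $T(A)$ for its set of tracial states (traces), and extend each trace to matrices over $A$ without normalizing. Put $\|x\|_{2,\tau}=\tau(x^*x)^{1/2}$ and $\|x\|_{2,u}=\sup_{\tau\in T(A)}\|x\|_{2,\tau}$. We denote by $\cQ$ the universal UHF algebra, by $\cR$ the hyperfinite II$_1$ factor, by $\tr$ the tracial state of a matrix algebra or a UHF algebra, and by $\omega$ a free ultrafilter on $\N$.

The closed unit ball of $B$ is $B^1$, and $\Her(a)$ is the hereditary \SCA\ generated by $a$. Property (SP) means that each nonzero hereditary \SCA\ contains a nonzero projection. We use the usual abbreviations c.p., c.p.c.\ and u.c.p. A map is \emph{factorable} if it is a composition of two c.p.c.\ maps through a finite dimensional \CA. Convex combinations of factorable maps are factorable. A map $\phi$ is $(\cF,\ep)$-multiplicative if $\|\phi(xy)-\phi(x)\phi(y)\|<\ep$ for $x,y\in\cF$.
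\end{nota}

\begin{df}
We write $\lesssim$ for Cuntz subequivalence and $\la a\ra$ for the class of $a$ in $W(A)$. We say that $A$ has \emph{strict comparison} if $W(A)$ is almost unperforated, that is, if $(n+1)\la a\ra\le n\la b\ra$ implies $a\lesssim b$.

Suppose that $A$ is exact and has strict comparison. By \cite{Haa} and \cite{R04}, either $T(A)=\emptyset$ and $A$ is purely infinite, or $T(A)\ne\emptyset$ and $a\lesssim b$ whenever $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(A)$. Here $d_\tau(a)=\lim_n\tau(a^{1/n})$.
\end{df}

We shall often use that $\|a-b\|<\ep$ implies $(a-\ep)_+\lesssim b$ for positive $a,b$ (\cite[Proposition 2.2]{R92}). Also, $A$ contains nonzero positive elements $a$ with $\sup_\tau d_\tau(a)$ arbitrarily small (\cite[Lemma 4.3]{FL}).

\begin{df}[{\cite[Definition 3.1]{FL}}]\label{DAT}
The algebra $A$ is \emph{asymptotically tracially in} a class $\mathcal P$ if the following holds. Given a finite set $\cF\subset A$, $\ep>0$ and $a\in A_+\setminus\{0\}$, one can find $B\in\mathcal P$ and c.p.c.\ maps $\af:A\to B$, $\bt_n:B\to A$ and $\gamma_n:A\to A$ such that

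(1) $\|x-\gamma_n(x)-\bt_n\af(x)\|<\ep$ for $x\in\cF$ and $n\in\N$,

(2) $\af$ is $(\cF,\ep)$-multiplicative and $\|\af(x)\|>\|x\|-\ep$ for $x\in\cF$,

(3) $\|\bt_n(xy)-\bt_n(x)\bt_n(y)\|\to0$ and $\|\bt_n(x)\|\to\|x\|$ for $x,y\in B$, and

(4) $\gamma_n(1)\lesssim a$ for $n\in\N$.

\noindent
Let $\cN$, $\cN_n$ and $\cN_{\cZ,s,s}$ be the classes of nuclear \CA s, of \CA s of nuclear dimension at most $n$, and of separable simple nuclear $\cZ$-stable \CA s. We say that $A$ has \emph{finite tracial nuclear dimension} if it is asymptotically tracially in some $\cN_n$ (cf.\ \cite[Corollary 7.18]{FL}).

Recall from \cite{L01} that $A$ has \emph{tracial rank zero} if, for $\cF,\ep,a$ as above, there is a nonzero finite dimensional \SCA\ $F\subset A$ whose unit $p$ satisfies $1-p\lesssim a$, $\|[p,x]\|<\ep$ and $\mathrm{dist}(pxp,F)<\ep$ for $x\in\cF$.
\end{df}

\begin{thm}[{\cite[Theorem A]{EHSSTW}; see also \cite{Th, OAI, CETWW}}]\label{TTW}
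A unital separable simple infinite dimensional nuclear \CA\ with strict comparison is $\cZ$-stable and has nuclear dimension at most one.
\end{thm}

\begin{thm}[{Ozawa and Sato, \cite[Theorem 5.1]{Sa}}]\label{TOS}
Let $\rho_n:F_n\to B$ be c.p.c.\ maps from finite dimensional \CA s to a \CA\ $B$. If $\mathrm{dist}(b,\rho_n(F_n^1))\to0$ for every $b\in B^1$, then $B$ is nuclear.
\end{thm}

\begin{df}
A trace $\tau$ is \emph{amenable} if there are u.c.p.\ maps $\phi_n:A\to M_{k_n}$ such that $\tr\circ\phi_n\to\tau$ pointwise and $\|\phi_n(xy)-\phi_n(x)\phi_n(y)\|_{2,\tr}\to0$ for all $x,y\in A$. It is \emph{quasidiagonal} if the second limit can be taken in the operator norm.
\end{df}

\begin{thm}\label{TTraces}
Suppose that $A$ is exact and $\tau\in T(A)$ is amenable.

{\rm (1)} $\pi_\tau(A)''$ is hyperfinite {\rm(\cite[Theorems 3.2.2 and 4.3.3]{Br})}.

{\rm (2)} If $A$ satisfies the UCT, then $\tau$ is quasidiagonal, and hence so is $A$ {\rm(\cite{TWW, Ga})}.
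\end{thm}

The next convexity argument is well known.

\begin{lem}\label{LHB}
Let $T(A)\neq\emptyset$, $S\subset A_+$ and $\dt>0$. Suppose that for each $\tau\in T(A)$ there is $b\in S$ with $\tau(b)<\dt$. Then there are $b_1,\dots,b_N\in S$, not necessarily distinct, such that $\max_{\tau}\frac1N\sum_i\tau(b_i)<\dt$.
\end{lem}

\begin{proof}
Otherwise the convex hull of $S$, viewed in $C(T(A),\mathbb R)$, misses the open convex set $\{h:h<\dt\}$. A separating functional can be normalized to a probability measure, and its barycenter $\tau$ satisfies $\tau(b)\ge\dt$ for all $b\in S$.
\end{proof}

\begin{nota}
Let $D$ be a unital separable \CA, let $H_D=\ell^2\otimes D$, and let $\cE$ be a countably generated Hilbert $D$-module. A c.p.\ map $\sigma:A\to\cL(\cE)$ is \emph{weakly nuclear} if $k^*\sigma(\cdot)k:A\to\cK(\cE)$ is nuclear for every $k\in\cK(\cE)$. For representations of $A$ on such modules, not necessarily unital, write $\rho\sim\rho'$ if there is a unitary $Y$ with $Y\rho(x)Y^*-\rho'(x)$ compact for all $x\in A$.
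\end{nota}

\begin{thm}[Kasparov, Skandalis]\label{TKS}
{\rm (1)} Let $\pi_0:A\to B(\ell^2)\subset\cL(H_D)$ be a unital representation, and let $\pi=\pi_0\oplus0$ on $H_D\oplus H_D$. Then $\rho\oplus\pi\sim\pi$ for every weakly nuclear representation $\rho$.

{\rm (2)} Suppose that $A$ is $KK$-equivalent to a separable nuclear \CA. Let $\lambda:A\to\cL(H_D)$ be a representation which agrees with a weakly nuclear c.p.c.\ map modulo $\cK(H_D)$. Then $\lambda\oplus\rho\sim\rho'$ for some weakly nuclear representations $\rho$ and $\rho'$.
\end{thm}

For (1), see \cite{Sk} or \cite[Section 2]{DE}. Part (2) is the injectivity of $\mathrm{Ext}_{\rm nuc}(A,D)\to\mathrm{Ext}(A,D)$, applied to the split extension given by $\lambda$. It combines the isomorphism $KK_{\rm nuc}\cong KK$ of \cite{Sk} with the identification $\mathrm{Ext}_{\rm nuc}\cong KK^1_{\rm nuc}$ of \cite{Ku}; see also \cite{Sch}.

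\section{Tracial completely positive approximation}

\begin{df}\label{DCPAP}
We say that $A$ has the \emph{tracial CPAP} if, for any finite set $\cF\subset A$, $\ep>0$ and $a\in A_+\setminus\{0\}$, there are a nonzero projection $p\in A$ and a factorable map $\sigma:A\to pAp$ such that

(1) $\|[p,x]\|<\ep$ and $\|pxp-\sigma(x)\|<\ep$ for $x\in\cF$, and

(2) $1-p\lesssim a$.
\end{df}

\begin{lem}\label{LCorner}
{\rm (1)} If $A$ is asymptotically tracially in $\cN$, then $A$ has the tracial CPAP.

{\rm (2)} If $A$ has the tracial CPAP, then so does $eAe$ for each nonzero projection $e\in A$.

{\rm (3)} If $A$ has the tracial CPAP, then every trace of $A$ is amenable, and $A$ is nuclear or has (SP).
\end{lem}

\begin{proof}
(1) By \cite[Proposition 3.8]{FL}, we may assume in Definition \ref{DAT} that $B$ and $\af$ are unital and that $\bt_n(1)$ and $\gamma_n(1)$ are complementary projections. Take $p=\bt_n(1)$ with $n$ large, and approximate the nuclear map $\bt_n\af$ by a factorable one.

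(2) Let $a\in(eAe)_+\setminus\{0\}$. Choose nonzero projections $p_n$ and factorable maps $\sigma_n$ with $1-p_n\lesssim a$, $[p_n,x]\to0$ and $p_nxp_n-\sigma_n(x)\to0$ for all $x\in A$. By simplicity, $\|p_ne\|\to1$. So, for large $n$, there are nonzero projections $q_n\in eAe$ with $q_n-ep_ne\to0$. Eventually $\|(e-q_n)-e(1-p_n)e\|<1/2$, whence $e-q_n\lesssim a$. Now use $q_n$ and $q_n\sigma_n(\cdot)q_n$.

(3) Let $\tau\in T(A)$. Choosing $a$ small, we get factorable maps $\sigma_n:A\to A$ with $\|\sigma_n(x)-x\|_{2,\tau}\to0$. The functionals $x\otimes y^{\rm op}\mapsto\tau(\sigma_n(x)y)$ are contractive for the minimal tensor norm, and so is their limit. Hence $\tau$ is amenable by \cite[Theorem 6.2.7]{BO}. If (SP) fails, choose $a\neq 0$ such that $\Her(a)$ has no nonzero projection. This forces $p=1$, so $A$ is nuclear.
\end{proof}

The idea of taking a limit along decreasing corners comes from \cite[Sections 7 and 8]{FL}. We use it to transfer Cuntz comparison to the limit.

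\begin{thm}\label{TModel}
Suppose that $A$ has the tracial CPAP. Then $A$ is asymptotically tracially in the class of unital separable simple infinite dimensional nuclear \CA s. If $A$ has strict comparison, these algebras can be chosen to have strict comparison.
\end{thm}

\begin{proof}
Fix a finite set $\cF\subset A^1$, $\ep\in(0,1)$ and $a\in A_+\setminus\{0\}$. Choose mutually orthogonal nonzero $a_0,a_1,\dots\in\Her(a)_+$. Let $x_1=1,x_2,\dots$ be positive contractions in matrix algebras over $A$ which include a dense subset of each $M_k(A)_+^1$. Let $I_0\subset I_1\subset\cdots$ be finite sets with union $\mathbb Q\cap(0,1)$. We regard $A$ as a subalgebra of $A_\infty=\ell^\infty(A)/c_0(A)$.

We construct nonzero projections $1=p_0\ge p_1\ge\cdots$, finite sets $\cG_m\subset A_m:=p_mAp_m$ and numbers $0<\dt_m<2^{-m-1}\ep$. Write $x^{(m)}=p_mxp_m$, entrywise for matrices.

Suppose that $p_m$ has been chosen. We require that $\cG_m$ contain the entries of $x_i^{(m)}$ for $i\le m$, and that $\cF\subset\cG_0$. Fix a finite dimensional subspace $L_m\subset A_m$ of dimension at least $m$, with $\cF\subset L_0$. We take $\cG_m$ so large and $\dt_m$ so small that, for every nonzero projection $P\le p_m$ in $A_\infty$ with $\|[P,y]\|\le\dt_m$ ($y\in\cG_m$), the map $\Phi(x)=PxP$ has the following two properties.

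(a) $\|\Phi(y)\|\ge(1-\ep/2)\|y\|$ for $y\in L_m$.

(b) Let $i,j\le m$ and $s,t\in I_m$, with $(x_j^{(m)}-t)_+\ne0$. Let $l\geq 1$ be least such that $\la(x_i^{(m)}-s)_+\ra\le l\la(x_j^{(m)}-t)_+\ra$. Then there is a matrix $r$ over $A_m$ with
$$\|\Phi(r)^*((\Phi(x_j)-t)_+\otimes1_l)\Phi(r)-\Phi(x_i)\|<3s.$$

If (a) could not be arranged, a sequence of counterexamples would give a unital $*$-homomorphism from the simple algebra $A_m$ to a nonzero sequence algebra which kills a unit vector of $L_m$. In (b), $l$ exists by simplicity. For each of the finitely many quadruples choose $r$ with $\|r^*((x_j^{(m)}-t)_+\otimes1_l)r-x_i^{(m)}\|<2s$, and put its entries in $\cG_m$. Then (b) holds for small $\dt_m$, by continuity of functional calculus.

There is a nonzero positive element of $A_m$ which is Cuntz subequivalent to $a_m$. So Lemma \ref{LCorner}(2) gives a nonzero projection $p_{m+1}\le p_m$ and a factorable map $\sigma_m:A_m\to A_{m+1}$ such that $p_m-p_{m+1}\lesssim a_m$ and
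\begin{align}
\|[p_{m+1},y^{(m)}]\|&<2^{-m-1}\dt_j&&(y\in\cG_j,\ j\le m),\label{e31}\\
\|y^{(m+1)}-\sigma_m(y)\|&<2^{-m}&&(y\in\cG_m).\label{e32}
\end{align}
This completes the recursion.

For $y\in\cG_j$ and $n>j$ we have $(1-p_n)yp_n=\sum_{m=j}^{n-1}(p_m-p_{m+1})y^{(m)}p_{m+1}p_n$, and similarly for $p_ny(1-p_n)$. By \eqref{e31}, $\|[p_n,y]\|\le\dt_j$. From now on let $P\in A_\infty$ be the class of $(p_n)$ and let $\Phi(x)=PxP$. Then (a) and (b) hold for every $m$. Let $B$ be the closure of $\Phi(A)$.

For all $x,y\in A$ we have $\Phi(x)=\Phi(x^{(m)})$ and, by density, $[P,x^{(m)}]\to0$. Hence
\begin{equation}\label{e33}
\Phi(x^{(m)}y^{(m)})\to\Phi(x)\Phi(y),\qquad \|x^{(m)}\|\searrow\|\Phi(x)\|,
\end{equation}
and the same holds for matrices. Thus $B$ is a separable \CA\ with unit $P$, the set $\Phi(A^1)$ is dense in $B^1$, and the $\Phi(x_i)$ include a dense subset of each $M_k(B)_+^1$. By (a), $B$ is infinite dimensional. By \eqref{e32}, $\Phi\sigma_m(x^{(m)})\to\Phi(x)$ for all $x\in A$. Applying Theorem \ref{TOS} to the second factors of the $\sigma_m$, composed with $\Phi$, we see that $B$ is nuclear.

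Let $b\in B_+$ have norm one, and choose $j$ with $\|\Phi(x_j)-b\|<1/4$. Then $\|x_j^{(m)}\|>3/4$ for all $m$. By (b), with $i=1$ and $s=t=1/4$, we get $\la P\ra\le l\la(\Phi(x_j)-1/4)_+\ra\le l\la b\ra$ in $W(B)$. So $B$ is simple.

Suppose that $A$ has strict comparison. Let $b,c\in M_k(B)_+^1$ be nonzero with $(n+1)\la b\ra\le n\la c\ra$, and let $s\in(0,1)$ be rational. By density there are $i,j$, a rational $t\in(0,\|c\|/2)$ and a matrix $z$ over $A$ such that $\|\Phi(x_i)-b\|<s$, $\|\Phi(x_j)-c\|<t$ and
$$\|\Phi(z)^*((\Phi(x_j)-t)_+\otimes1_n)\Phi(z)-\Phi(x_i)\otimes1_{n+1}\|<s.$$
This is an inequality in a matrix algebra over $A_\infty$. Reading it coordinatewise gives $(n+1)\la(x_i^{(m)}-s)_+\ra\le n\la(x_j^{(m)}-t)_+\ra$ for all large $m$. So $l=1$ in (b) for these $m$, and $(b-4s)_+\lesssim(\Phi(x_j)-t)_+\lesssim c$ in $M_k(B)$. As $s$ is arbitrary, $b\lesssim c$.

Finally, let $\af=\Phi$ and $\gamma_n(x)=(1-p_n)x(1-p_n)$. Let $(\bt_n):B\to\ell^\infty(A)$ be a c.p.c.\ lift of the inclusion $B\subset A_\infty$, given by the Choi--Effros theorem. Then $\bt_n\af(x)-x^{(n)}\to0$ for $x\in A$. After discarding finitely many $n$, (1) of Definition \ref{DAT} holds. Condition (2) follows from the choices for $m=0$. The maps $\bt_n$ are asymptotically multiplicative, and they are asymptotically isometric by \eqref{e33}. Lastly, $\gamma_n(1)\lesssim a_0+\dots+a_{n-1}\lesssim a$.
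\end{proof}

\section{Exact \CA s with amenable traces}

We begin with the traceless case, which follows from Kirchberg's theorems.

\begin{prop}\label{PPI}
If $A$ is exact and purely infinite, then $A$ has the tracial CPAP.
\end{prop}

\begin{proof}
By \cite[Theorem 2.8]{KP}, $A$ embeds in $\mathcal O_2$, which embeds non-unitally in $A$. This gives a nonzero nuclear $*$-homomorphism $\psi:A\to A$. For a state $\mu$, the map $\rho=\psi+\mu(\cdot)(1-\psi(1))$ is nuclear and u.c.p. So there are isometries $s_n\in A$ with $s_n^*xs_n\to\rho(x)$ for all $x$ (\cite[Proposition 1.4]{KP}). Put $w_n=s_n\psi(1)$. Then $w_n^*xw_n\to\psi(x)$, and hence $xw_n-w_n\psi(x)\to0$. The nonzero projections $p_n=w_nw_n^*$ are therefore asymptotically central, and $p_nxp_n-w_n\psi(x)w_n^*\to0$. The condition $1-p_n\lesssim a$ is automatic.
\end{proof}

\begin{nota}\label{NJ}
In the rest of this section, $A$ is exact and has strict comparison, and $T(A)\ne\emptyset$. Let $A_\omega\supset A$ be the norm ultrapower and let
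$$J=\{(x_n)\in A_\omega:\textstyle\lim_\omega\|x_n\|_{2,u}=0\}.$$
Call $b=(b_n)\in(A_\omega)_+$ \emph{tracially positive} if $\lim_\omega\min_\tau\tau(b_n)>0$. This depends only on $b+J$. We use Kirchberg's $\ep$-test \cite[Lemma 3.1]{KR} and the following two facts.

(1) For separable sets $S\subset J$ and $S_1\subset A_\omega$, there is $g\in J_+^1$ which commutes with $S_1$ and satisfies $gc=cg=c$ for all $c\in S$ (\cite[Proposition 4.6]{KR}).

(2) A sequence of factorable maps $A\to F_n\to A$ induces a nuclear map $A\to A_\omega$ (cf.\ \cite{D97}). Indeed, $A\to\prod_nF_n$ is nuclear because $A$ is exact and $\prod_nF_n$ is injective.
\end{nota}

\begin{lem}\label{LComp}
Let $b\in(A_\omega)_+^1$ be tracially positive and let $S\subset J$ be separable. There is a contraction $r\in\overline{bA_\omega}$ such that $r^*rc=c$ for all $c\in S$.
\end{lem}

\begin{proof}
Take $g$ as in \ref{NJ}(1), and lift $g$ and $b$ to sequences of positive contractions. There is $\dt>0$ such that, for $\omega$-almost all $n$ and all $\tau$,
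$$d_\tau((g_n-1/4)_+)\le4\tau(g_n)<\dt\le d_\tau((b_n-\dt)_+).$$
By strict comparison and \cite[Proposition 2.4]{R92}, there is $r_n\in A$ with $r_n^*r_n=2(g_n-1/2)_+$ and $r_nr_n^*\in\Her((b_n-\dt)_+)$. Put $r=(r_n)$. Then $r^*rc=c$ for $c\in S$, and $h(b)r=r$ for $h(t)=\min\{t/\dt,1\}$.
\end{proof}

The next lemma adapts the excision argument of Matui and Sato \cite{MS12}.

\begin{lem}\label{LDom}
Let $\theta:A\to A_\omega$ be a $*$-homomorphism with $\theta(1)$ tracially positive. Let $\psi:A\to M_N(J)$ be a nuclear c.p.c.\ map and let $g\in J$. Then there is a row $v\in M_{1\times N}(J)$ such that
$$\theta(1)v=v,\qquad gv=0,\qquad v^*\theta(x)v=\psi(x)\quad(x\in A).$$
\end{lem}

\begin{proof}
The last equation, with $x=1$, forces the entries of $v$ into $J$. By the $\ep$-test it is enough to obtain the first two equations exactly, and the last one approximately on a finite set $\cF\ni1$. So we may assume that $\psi=\bt\af$, with $\af:A\to M_k$ u.c.p.\ and $\bt:M_k\to M_N(J)$ c.p. Taking the square root of the Choi matrix of $\bt$, write $\bt(e_{ij})=\sum_{l=1}^{kN}c_{li}^*c_{lj}$ with $c_{li}\in M_{1\times N}(J)$.

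Let $\eta>0$ and let $\mu$ be a pure state of $A$. The range of its GNS representation contains no nonzero compact operator. Apply Glimm's lemma \cite[Proposition 1.7.1]{BO} to $1_{kN}\otimes\af$, and then Kadison's transitivity theorem. We obtain $d_{li}\in A$ with
$$|\mu(d_{li}^*xd_{l'j})-\dt_{ll'}\af(x)_{ij}|<\eta\qquad(x\in\cF).$$
By excision \cite[Theorem 1.4.10]{BO}, there is $a\in A_+$ of norm one such that
\begin{equation}\label{e41}
\|ad_{li}^*xd_{l'j}a-\dt_{ll'}\af(x)_{ij}a^2\|<\eta\qquad(x\in\cF).
\end{equation}
After a small perturbation of $a$, there is a nonzero $a_0\in A_+^1$ with $aa_0=a_0$.

Choose $g'\in J_+^1$ commuting with $\theta(A)$ such that $gg'=g$. Since $a_0$ is full in $A$, the element $b=(1-g')\theta(a_0)$ is tracially positive. Lemma \ref{LComp} gives a contraction $r\in\overline{bA_\omega}$ with $r^*rc_{li}=c_{li}$. Note that $\theta(a)r=r$ and $g\theta(A)r=0$. Put $v=\sum_{l,i}\theta(d_{li})rc_{li}$. Then $\theta(1)v=v$ and $gv=0$. By \eqref{e41}, for $x\in\cF$ the element $v^*\theta(x)v$ is within $\eta(\sum\|c_{li}\|)^2$ of $\sum_{l,i,j}\af(x)_{ij}c_{li}^*c_{lj}=\psi(x)$. The $c_{li}$ do not depend on $\eta$, so the lemma follows.
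\end{proof}

\begin{lem}\label{LSigma}
If all traces of $A$ are amenable, there are factorable maps $\sigma_n:A\to A$ with $\|\sigma_n(x)-x\|_{2,u}\to0$ for all $x\in A$.
\end{lem}

\begin{proof}
Let $\cF\subset A$ be finite, $\dt>0$ and $\tau\in T(A)$. The algebra $M=\pi_\tau(A)''$ is hyperfinite. So the expectation onto some finite dimensional $F\subset M$ moves $\cF$ as little as we wish in $\|\cdot\|_{2,\tau}$. By Kaplansky's density theorem, $\ell^\infty(A)$ maps onto the tracial ultrapower $M^\omega$, and the inclusion $F\subset M^\omega$ has a c.p.c.\ lift. This gives a factorable $\sigma:A\to A$ with $\sum_{x\in\cF}\|\sigma(x)-x\|_{2,\tau}^2<\dt$. By Lemma \ref{LHB} and the convexity of $\|\cdot\|_{2,\tau}^2$, an average of such maps satisfies this inequality for all $\tau$.
\end{proof}

Schafhauser \cite{Sch} used $\mathrm{Ext}_{\rm nuc}$ to lift $*$-homomorphisms along the trace-kernel extension. We use it to cover the difference between $\mathrm{id}_A$ and a nuclear map by a small, almost central projection.

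\begin{thm}\label{TCut}
Let $A$ be as in Notation \ref{NJ}. Suppose that $A$ has (SP), that all its traces are amenable, and that $A$ is quasidiagonal and $KK$-equivalent to a separable nuclear \CA. Then $A$ has the tracial CPAP.
\end{thm}

\begin{proof}
Let $\sigma:A\to A_\omega$ be induced by the maps of Lemma \ref{LSigma}. It is nuclear by \ref{NJ}(2), and $\Delta(x):=x-\sigma(x)\in J$. Choose $g\in J_+^1\cap A'$ which is a unit for $\Delta(A)$.

By (SP), $A$ has nonzero projections $q$ with $\max_\tau\tau(q)$ arbitrarily small. For each of them, Lemma \ref{LComp} gives a contraction $r\in A_\omega$ with $r^*qrg=g$. By the $\ep$-test, there are a projection $q\in J$ and a contraction $r\in A_\omega$ with $r^*qrg=g$. We may assume that $q\ne0$, since otherwise $\Delta=0$ and $A$ is nuclear.

Choose a separable \SCA\ $C\subset A_\omega$ which contains $A$, $\sigma(A)$, $g$, $q$ and $r$, and such that $\sigma:A\to C$ is nuclear. Put $D=qCq$ and consider the Hilbert $D$-module $\cE=\overline{gCq}$. Since $g\in CqC$, we have $\cK(\cE)=\overline{gCg}$. As $g$ commutes with $A$, left multiplication gives a representation of $A+\overline{gCg}$ on $\cE$. Let $\lambda$ be its restriction to $A$. The map $\sigma$ takes values in $A+\overline{gCg}$, so it defines a c.p.c.\ map into $\cL(\cE)$ which agrees with $\lambda$ modulo $\cK(\cE)$. This map is weakly nuclear, because $x\mapsto(\xi_i^*\sigma(x)\xi_j)_{ij}\in M_n(D)$ is nuclear for all $\xi_1,\dots,\xi_n\in\cE$.

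Apply Theorem \ref{TKS}(2) to $\lambda\oplus0$ on $\cE\oplus H_D\cong H_D$. With $\pi=\pi_0\oplus0$ as in Theorem \ref{TKS}(1), we obtain
\begin{equation}\label{e42}
\lambda\oplus\pi\sim\lambda\oplus0\oplus\rho\oplus\pi\sim\rho'\oplus\pi\sim\pi.
\end{equation}
Since $A$ is quasidiagonal and $\pi_0$ is faithful and essential, there are finite rank projections $P_i\nearrow1$ on $\ell^2$ which asymptotically commute with $\pi_0(A)$ (\cite[Theorem 7.2.5]{BO}). Since $D$ is unital, $P_i\oplus P_i$ is an approximate unit for $\cK(H_D\oplus H_D)$. Transport it by the unitary in \eqref{e42}. It then asymptotically commutes with $(\lambda\oplus\pi)(A)$. Compressing by $(\lambda\oplus\pi)(1)$ and perturbing, we get an approximate unit of projections for $\cK(\cE\oplus H_D)$, not necessarily increasing, which asymptotically commutes with $(\lambda\oplus\pi_0)(A)$.

Fix a finite set $\cF\subset A$ of self-adjoint elements and $\ep>0$. Take a late term of this approximate unit and perturb it under $1\oplus P_i$ for a large $i$. Let $N$ be the rank of $P_i$, and put $\af(x)=P_i\pi_0(x)P_i\in M_N$ and $\tilde x=x\oplus(q\otimes\af(x))$. We obtain a projection $e\in\cK(\cE\oplus D^N)$ such that, for $x\in\cF$,
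\begin{equation}\label{e43}
\|[e,\tilde x]\|<\ep,\qquad\|(1-e)(\Delta(x)\oplus0)\|<\ep,\qquad\|\af(x^2)-\af(x)^2\|<\ep^2.
\end{equation}
Here we identify $\cK(\cE\oplus D^N)$ with the hereditary \SCA\ $H$ of $M_{1+N}(C)$ generated by $h=g\oplus(q\otimes1_N)$. Note that $H\subset M_{1+N}(J)$.

We now move $e$ into $A_\omega$. By Lemma \ref{LDom}, there is $w\in M_{1\times N}(J)$ with $gw=0$ and $w^*xw=q\otimes\af(x)$ for $x\in A$. Let $W$ be the row $(1,w)$. Then $hW^*Wh=h^2$, so $y\mapsto WyW^*$ is a $*$-homomorphism $H\to J$. Thus $e'=WeW^*$ is a projection in $J$. For $x\in\cF$,
$$\|xW-W\tilde x\|^2=\|xw-w(q\otimes\af(x))\|^2=\|\af(x^2)-\af(x)^2\|<\ep^2.$$
Since $\|We\|\le1$ and $[e,\tilde x]\in H$, it follows from \eqref{e43} that $\|[e',x]\|<3\ep$. Also $\Delta(x)=W(\Delta(x)\oplus0)W^*$, so $\|(1-e')\Delta(x)\|<\ep$.

Lift $1-e'$ to a sequence of projections $p_n\in A$. For $\omega$-almost all $n$ we have $p_n\ne0$, $\|[p_n,x]\|<3\ep$ and $\|p_nxp_n-p_n\sigma_n(x)p_n\|<\ep$ for $x\in\cF$. Moreover $\lim_\omega\max_\tau\tau(1-p_n)=0$. Given $a\in A_+\setminus\{0\}$, strict comparison therefore yields $1-p_n\lesssim a$ for $\omega$-almost all $n$.
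\end{proof}

\section{Exact \CA s of real rank zero}

In this section no assumption is made on $KK$-theory.

\begin{lem}\label{LRR}
Suppose that $A$ has real rank zero. Let $\cG\subset A$ be a finite set of self-adjoint elements, $k\in\N$ and $\eta>0$.

{\rm (1)} If $\tau\in T(A)$ and $\pi_\tau(A)''$ is hyperfinite, there is a finite dimensional \SCA\ $F\ni1$ of $A$ such that each $x\in\cG$ is within $\eta$, in $\|\cdot\|_{2,\tau}$, of a self-adjoint element of $F$ of norm at most $\|x\|$.

{\rm (2)} If $F\subset A$ is finite dimensional with unit $p$, then $F'\cap pAp$ contains a copy of $M_k$ whose unit $p'$ satisfies $\tau(p-p')<\eta$ for all $\tau\in T(A)$.

{\rm (3)} For $F$ as in {\rm (2)}, there is a projection $e\in F'\cap pAp$ with $|\tau(ex)-\tau(px)/k|<\eta$ for all $x\in\cG$ and $\tau\in T(A)$.
\end{lem}

\begin{proof}
(1) Argue as in Lemma \ref{LSigma}. Since $\ell^\infty(A)$ has real rank zero, a finite dimensional subalgebra of its quotient $M^\omega$ lifts by a $*$-homomorphism. (Lift it by an order zero map, and in each summand replace the image of $e_{11}$ by a projection from an approximate unit of its hereditary subalgebra.) Then adjoin $1$.

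(2) The algebra $F'\cap pAp$ is isomorphic to a finite direct sum of corners of $A$. By weak divisibility \cite[Section 5]{PR}, each of these contains unitally a finite dimensional algebra whose summands are as large as we please. This gives (2).

(3) Let $x\in\cG$, and let $\bar x\in F'\cap pAp$ be the average of $pxp$ over the unitary group of $F$. Then $\tau(ex)=\tau(e\bar x)$ for all $e\in F'\cap pAp$. Approximate $\bar x$ by a self-adjoint $x'\in F'\cap pAp$ with finite spectrum, and replace $F$ by $C^*(F,x')$. Repeat this for each element of $\cG$, and apply (2), with a small tolerance, to the resulting algebra. A minimal projection $e$ of $M_k$ satisfies $\tau(ex')=\tau(p'x')/k$ for each $x'$, and (3) follows.
\end{proof}

The next lemma is a uniform version of Popa's local quantization \cite{Po}. Uniform results of this kind underlie \cite{EHSSTW} (see also \cite{OAI}). We include a proof of the case we need.

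\begin{lem}\label{LHyp}
Let $A$ be as in Notation \ref{NJ}, with real rank zero and all traces amenable. Then every finite subset of $A$ can be approximated arbitrarily well in $\|\cdot\|_{2,u}$ from a finite dimensional \SCA\ of $A$.
\end{lem}

\begin{proof}
Let $\cF$ be a finite set of self-adjoint contractions, and let $\dt=1/k$ with $k\ge3$. We claim that there are a finite dimensional $F\subset A$, with unit $q\ne1$, and self-adjoint $y_x\in F$ such that
\begin{equation}\label{e51}
\tau(q)\ge\tfrac\dt2\tau(1),\qquad\|x-y_x-(1-q)x(1-q)\|_{2,\tau}^2\le484\,\dt\,\tau(q)
\end{equation}
for all $x\in\cF$ and $\tau\in T(A)$.

By Lemmas \ref{LRR}(1) and \ref{LHB}, there are finite dimensional algebras $F_1,\dots,F_N\subset A$ containing $1$, and self-adjoint contractions $x_i\in F_i$, with $\max_\tau\frac1N\sum_i\sum_{x\in\cF}\tau((x-x_i)^2)<\dt$. Using Lemma \ref{LRR}(3), choose successively projections $e_i\in F_i'\cap A$ such that $\tau(e_iy)$ is uniformly close to $\frac\dt N\tau(y)$ for $y=1$, for $y=(x-x_i)^2$ and for $y=e_1,\dots,e_{i-1}$. Put
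$$V=(e_1,\dots,e_N),\quad E=\mathrm{diag}(e_i),\quad\tilde x=\mathrm{diag}(e_ix_i),\quad h=V^*V.$$
If the errors are small enough then, for all $\tau$, we have $\dt/2\le\tau(E)<1$ and
$$\|h-E\|_{2,\tau}^2=\sum_{i\ne j}\tau(e_ie_j)<\dt^2,\qquad\|xV-V\tilde x\|_{2,\tau}^2=\sum_i\tau(e_i(x-x_i)^2)<\dt^2.$$

Approximating $h$ in $EM_N(A)E$ by an element with finite spectrum, write $E$ as a sum of projections $E_0+E_1$ with $E_0hE_0\ge\frac14E_0$ and $E_1hE_1\le\frac12E_1$. Then $\|VE_1\|_{2,\tau}\le\|E_1\|_{2,\tau}\le2\|E_1(E-h)E_1\|_{2,\tau}\le2\dt$. The partial isometry $W_0=VE_0(E_0hE_0)^{-1/2}$ satisfies
$$\|W_0-VE_0\|_{2,\tau}=\|E_0-(E_0hE_0)^{1/2}\|_{2,\tau}\le\dt.$$
Since $\tau(E)<1$ for all $\tau$, strict comparison gives a row $W_1$ with $W_1^*W_1=E_1$ and $W_1W_1^*\le1-W_0W_0^*$. Put $W=W_0+W_1$. Then $W^*W=E$ and $\|W-V\|_{2,u}\le5\dt$, so $\|xW-W\tilde x\|_{2,u}\le11\dt$. Take $F=W(\bigoplus_ie_iF_i)W^*$, $q=WW^*$ and $y_x=W\tilde xW^*$. The squared norm in \eqref{e51} is at most $2\|xq-y_x\|_{2,\tau}^2\le242\dt^2$. This proves the claim.

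The hypotheses used above pass to corners of $A$, and \eqref{e51} is homogeneous in $\tau$. Starting from $r_0=1$, apply the claim to $r_j\cF r_j\subset r_jAr_j$ to get $q_j$ and $y_{x,j}$, and put $r_{j+1}=r_j-q_j$. The error $d_j=r_jxr_j-y_{x,j}-r_{j+1}xr_{j+1}$ lies in $r_jAr_j$ and satisfies $r_{j+1}d_jr_{j+1}=0$. Hence $d_0,\dots,d_{n-1},r_nxr_n$ are orthogonal in $L^2(A,\tau)$, and
$$\Big\|x-\sum_{j<n}y_{x,j}\Big\|_{2,\tau}^2\le484\,\dt+(1-\dt/2)^n\qquad(\tau\in T(A)).$$
The sums $\sum_{j<n}y_{x,j}$ lie in one finite dimensional algebra. Choose $k$, and then $n$, large.
\end{proof}

\begin{lem}\label{LUniq}
Suppose that $A$ is exact and all its traces are quasidiagonal. Let $\cU\subset A$ be a finite set of unitaries and let $\ep>0$. Then there are a finite set of unitaries $\cV\supset\cU$ and $\eta\in(0,\ep)$ with the following property. If $\af:A\to M_k$ is u.c.p.\ and $\|\af(u)\|_{2,\tr}\ge1-\eta$ for $u\in\cV$, then there are $l\in\N$ and a $(\cU,\ep)$-multiplicative u.c.p.\ map $\phi:A\to M_k\otimes M_l$ with $\|\phi(u)-\af(u)\otimes1\|_{2,\tr}<\ep$ for $u\in\cU$.
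\end{lem}

\begin{proof}
Otherwise there are counterexamples $\af_n:A\to M_{k_n}$ with $\|\af_n(u)\|_{2,\tr}\to1$ for every unitary $u\in A$. The tracial ultraproduct of the algebras $M_{k_n}\otimes\cQ\cong\cQ$ is $\cR^\omega$. The maps $\af_n\otimes1$ induce a u.c.p.\ map $\Theta:A\to\cR^\omega$ which preserves unitaries, so it is a $*$-homomorphism. The trace $\tau$ that it induces on $A$ is quasidiagonal. So there are u.c.p.\ maps $\psi_n:A\to M_{k_n}\otimes\cQ$, asymptotically multiplicative in norm, with $\tr\circ\psi_n\to\tau$.

Since $\pi_\tau(A)''$ is hyperfinite, any two trace preserving embeddings of it into $\cR^\omega$ are unitarily conjugate. Unitaries of $\cR^\omega$ are exponentials, so they lift. After conjugating the $\psi_n$ we may thus assume that they induce $\Theta$. For suitable $n$, the composition of $\psi_n$ with the expectation onto $M_{k_n}\otimes M_l$, for a large $M_l\subset\cQ$, has the required properties. This is a contradiction.
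\end{proof}

\begin{prop}\label{PLift}
Let $A$ be as in Notation \ref{NJ}, with real rank zero and all traces quasidiagonal. Then there are finite dimensional \SCA s $F_n\subset A$ and u.c.p.\ maps $\phi_n:A\to F_n$, asymptotically multiplicative in norm, such that $\|\phi_n(x)-x\|_{2,u}\to0$ for all $x\in A$.
\end{prop}

\begin{proof}
Fix a finite set $\cU$ of unitaries and $\ep\in(0,1/2)$, and take $\cV$ and $\eta$ from Lemma \ref{LUniq}. By Lemma \ref{LHyp}, there are a finite dimensional $F\ni1$ and $y_u\in F$ such that $b=\sum_{u\in\cV}(u-y_u)^*(u-y_u)$ satisfies $\tau(b)<\eta^3/4$ for all $\tau$. Call a minimal central projection $z$ of $F$ \emph{good} if $\tau(zb)\le\eta^2\tau(z)/4$ for some $\tau\in T(A)$. The sum of the remaining ones has trace less than $\eta$ for every trace.

Let $z$ be good, with witness $\tau$. Let $\af_z:A\to zF$ be compression by $z$ followed by the $\tau$-preserving expectation. For $u\in\cV$ we have $\|uz\|_{2,\tau}=\tau(z)^{1/2}$ and $\|uz-y_uz\|_{2,\tau}\le\frac\eta2\tau(z)^{1/2}$. Hence
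$$\|\af_z(u)-y_uz\|_{2,\tr}\le\eta/2,\qquad\|\af_z(u)\|_{2,\tr}\ge1-\eta.$$
Lemma \ref{LUniq} gives $\phi_z:A\to zF\otimes M_{l_z}$. By Lemma \ref{LRR}(2), we may realize $M_{l_z}$ in $F'\cap zAz$ with a unit $z'$ such that $\tau(z-z')<\ep\tau(z)$ for all $\tau$.

Put $\phi=\bigoplus\phi_z$ and $p=\sum z'$, summing over the good $z$. Then $\phi$ is a $(\cU,\ep)$-multiplicative u.c.p.\ map into a finite dimensional subalgebra with unit $p$. For all $\tau$ and $u\in\cU$ we have $\tau(1-p)\le2\ep$ and $\|\phi(u)-y_up\|_{2,\tau}\le2\ep$. Therefore $\|\phi(u)-u\|_{2,u}\le\sqrt{2\ep}+3\ep$. As $A$ is separable and spanned by its unitaries, the proposition follows.
\end{proof}

\begin{thm}\label{TTAF}
Let $A$ be a unital separable simple infinite dimensional exact \CA. Then the following are equivalent:

{\rm (1)} $A$ has tracial rank zero,

{\rm (2)} $A$ has real rank zero and strict comparison, $T(A)\ne\emptyset$, and every trace of $A$ is quasidiagonal.
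\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2) is known; see \cite{L01}, \cite[Section 4.5]{Br} and \cite[Corollary 9.2]{FL}.

Assume (2). Let $a\in A_+$ have norm one, and choose $k$ with $1/k<\min_\tau\tau(a)$. The maps of Proposition \ref{PLift} induce a $*$-homomorphism $\phi:A\to A_\omega$ with $\Delta(x):=x-\phi(x)\in J$. It is nuclear by \ref{NJ}(2). Choose projections $f_n\in F_n'\cap1_{F_n}A1_{F_n}$ with $\tau(f_n)\to1/k$ uniformly, and put $f=(f_n)$. Let $g\in J_+^1$ commute with $\phi(A)$ and be a unit for $\Delta(A)$.

Apply Lemma \ref{LDom} to $\theta=f\phi(\cdot)$ and $\psi=g\phi(\cdot)g$. We get $v\in J$ with
$$fv=v,\qquad gv=0,\qquad v^*\phi(x)v=g^2\phi(x)\quad(x\in A).$$
Expanding $(\phi(x)v-v\phi(x))^*(\phi(x)v-v\phi(x))$ shows that $v$ commutes with $\phi(A)$. Since $v^*v=\phi(1)g^2$ and $gv=0$, we also have $v^2=0$. The unitary $U=\exp(\frac\pi2(v-v^*))$ commutes with $\phi(A)$. Put $p=U^*(\phi(1)-f)U\le\phi(1)$.

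Let $c=\phi(1)\Delta(x)$. Then $v^*vc=c$, and so $v^*c=0$. Thus $v-v^*$ maps $c$ to $vc$ and $vc$ to $-c$, which gives $Uc=vc=fvc$. It follows that $p\Delta(x)=pc=0$. Taking adjoints as well, we find
$$px=xp=U^*(\phi(1)-f)\phi(x)U\qquad(x\in A).$$
Lift $U$ to unitaries $U_n\in A$. The algebras $C_n=U_n^*(1_{F_n}-f_n)F_nU_n$ are finite dimensional, and their units $p_n$ represent $p$. So $\|[p_n,x]\|\to0$ and $\mathrm{dist}(p_nxp_n,C_n)\to0$ along $\omega$ for every $x\in A$. Finally, $\tau(1-p_n)\to1/k$ uniformly, so $p_n\ne0$ and $1-p_n\lesssim a$ for large $n$.
\end{proof}

\section{A non-exact example}

We build an infinite tower of quantum expanders in $\cR\bar\otimes\cR$ whose consecutive levels are linked. A large almost central projection must then meet every level, and this prevents a factorization through matrices. Spectral gap has been used against finite dimensional approximation since \cite{Wa}. For related recent counterexamples concerning quasidiagonality, see \cite{Oz} and \cite{Mo}.

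\begin{nota}\label{NTower}
Let $R_n=M_2^{\otimes n}\subset\cR=\overline{\bigotimes}M_2$, and let $\|\cdot\|_{HS}$ be the Hilbert--Schmidt norm. By \cite{Has}, there are $m\in\N$, $\kappa\in(0,1]$ and unitaries $u_{1,n},\dots,u_{m,n}\in R_n$ such that
\begin{equation}\label{e61}
\kappa\|y-\tr(y)1\|_{HS}^2\le\sum_{s=1}^m\|[u_{s,n},y]\|_{HS}^2\qquad(y\in R_n,\ n\in\N).
\end{equation}
(For finitely many small $n$, any irreducible tuple will do.) Enlarging $m$, we may assume that $u_{1,n},\dots,u_{4,n}$ are the identity and the three Pauli matrices of the $n$-th tensor factor. Put $K=8m/\kappa^2$.

Put $r_0=1$, $r_n=e_{11}^{\otimes n}$ and $z_n=r_{n-1}-r_n$. For $i=1,2$, put $v_{i,n}=e_{11}^{\otimes(n-1)}\otimes e_{21}\otimes e_{i2}\in R_{n+1}$. Then $v_{i,n}^*v_{j,n}=\dt_{ij}z_{n+1}$ and $\sum_iv_{i,n}v_{i,n}^*=z_n$. We regard $r_n$, $z_n$ and $v_{i,n}$ as elements of the first factor of $\cR\bar\otimes\cR$, and define contractions
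$$y_s=\sum_{n\ge1}z_n\otimes u_{s,n}\quad(1\le s\le m),\qquad y_{m+i}=\sum_{n\ge1}v_{i,n}\quad(i=1,2).$$
\end{nota}

\begin{lem}\label{LGap}
Let $c_1,\dots,c_m\in M_l$ be contractions. Suppose that either $l\le2^{n-1}$, or $l=2^k$ with $k>n$ and $c_s=u_{s,k}$. Then, for all $\xi\in M_{l\times2^n}$,
\begin{equation}\label{e62}
\|\xi\|_{HS}^2\le K\sum_s\big(\|c_s\xi-\xi u_{s,n}\|_{HS}^2+\|c_s^*\xi-\xi u_{s,n}^*\|_{HS}^2\big).
\end{equation}
Consequently, $\mathrm{Re}\,\frac1m\sum_sc_s\otimes\bar u_{s,n}\le1-\frac1{4mK}$.
\end{lem}

\begin{proof}
The second case follows from the first by taking adjoints. So let $l\le2^{n-1}$ and $\|\xi\|_{HS}=1$. For $u=u_{s,n}$ and $c=c_s$, we have $[\xi^*\xi,u]=\xi^*(\xi u-c\xi)+(c^*\xi-\xi u^*)^*\xi$. By the Powers--St{\o}rmer inequality,
$$\|[\,|\xi|,u]\|_{HS}^2\le\|c\xi-\xi u\|_{HS}+\|c^*\xi-\xi u^*\|_{HS}.$$
Since $|\xi|$ has rank at most $2^{n-1}$, its squared Hilbert--Schmidt distance from the scalars is at least $1/2$. Now \eqref{e61} and the Cauchy--Schwarz inequality give \eqref{e62}. Each of the two squares in \eqref{e62} is at most $2-2\,\mathrm{Re}\la c_s\xi u_{s,n}^*,\xi\ra$, which gives the last assertion.
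\end{proof}

\begin{prop}\label{PTower}
There is $\ep>0$ with the following property. Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Let $f,g_1,g_2,\dots\in M$ be orthogonal projections with sum $1$, and let $x_1,\dots,x_{m+2}\in M$ be contractions commuting with them. Suppose that

{\rm (1)} $fMf$ contains $\cR\bar\otimes\cR$ unitally, and $fx_s=y_s$ for all $s$,

{\rm (2)} for each $j$, the $g_jx_s$ lie in a copy of $M_{l_j}$ with unit $g_j$, and

{\rm (3)} $\sum_jl_j\tau(g_j)\le1/100$.

\noindent
Let $p\in M$ be a projection with $\tau(1-p)\le1/10$ and $\|[p,x_s]\|\le\ep$ for all $s$. Then there is no factorable map $\sigma:C^*(1,x_1,\dots,x_m)\to M$ with $\|px_sp-\sigma(x_s)\|\le\ep$ for all $s\le m$.
\end{prop}

\begin{proof}
Choose $\ep$ with $(2mK+m/\kappa)\ep^2\le1/16$ and $3\ep<1/(4mK)$. Let $E_n$ be the expectation of $z_nMz_n$ onto the relative commutant of $z_n\otimes R_n$, given by averaging over the unitary group. Put
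$$b_n=z_npz_n,\qquad a_n=E_n(b_n),\qquad k_n=\sum\{g_j:l_j>2^{n-1}\}.$$

\emph{Step 1: $a_n$ is close to a projection, outside a part of small trace.} We have
\begin{equation}\label{e63}
a_n-a_n^2=E_n((b_n-a_n)^2)+E_n(z_np(1-z_n)pz_n).
\end{equation}
Let $h$ be the unit of a matrix subalgebra of $M$, and expand $y\in hMz_n$ with respect to the matrix units of that subalgebra and of $z_n\otimes R_n$. Then $E_n(y^*y)$ corresponds to $2^{-n}\sum_{ij}y_{ij}^*y_{ij}$. Inequalities between scalar quadratic forms remain valid for operator entries. So \eqref{e61} and \eqref{e62} hold with $E_n(y^*y)$ in place of $\|y\|_{HS}^2$.

In particular, the first term on the right of \eqref{e63} is at most $m\ep^2/\kappa$. The projection $1-z_n-k_n$ is the sum of the $z_k$ with $k\ne n$ and the $g_j$ with $l_j\le2^{n-1}$. If $h$ is one of these, then \eqref{e62}, applied to $hpz_n$, gives
$$E_n(z_nphpz_n)\le K\sum_{s\le m}E_n\big(z_n[x_s,p]^*h[x_s,p]z_n+z_n[x_s^*,p]^*h[x_s^*,p]z_n\big).$$
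The sum over all such $h$ is at most $2mK\ep^2$. Hence $a_n-a_n^2\le\frac1{16}+E_n(z_npk_npz_n)$. As $t-t^2\ge3/16$ on $[1/2,3/4]$, we conclude that
\begin{equation}\label{e64}
\tau(\chi_{[1/2,3/4]}(a_n))\le8\tau(k_n).
\end{equation}

\emph{Step 2: $p$ meets every level.} The map $\iota(y)=\sum_iv_{i,n}yv_{i,n}^*$ is a unital $*$-homomorphism $z_{n+1}Mz_{n+1}\to z_nMz_n$. It doubles the trace, and maps $z_{n+1}\otimes y$ to $z_n\otimes y$ for $y\in R_n$. Since $b_nv_{i,n}-v_{i,n}b_{n+1}=z_n[p,x_{m+i}]z_{n+1}$, we have $\|b_n-\iota(b_{n+1})\|\le2\ep$. The expectation $E_{n+1}$ is the average over $u_{1,n+1},\dots,u_{4,n+1}$, which moves $b_{n+1}$ by at most $\ep$, followed by the average over the unitary group of $R_n$. Therefore $\|a_n-\iota(a_{n+1})\|\le3\ep<1/4$.

It follows that, in $z_nMz_n$, the projections $\chi_{(3/4,1]}(a_n)$ and $\chi_{[0,1/2)}(\iota(a_{n+1}))$ have zero infimum. So $\tau(\chi_{(3/4,1]}(a_n))\le2\tau(\chi_{[1/2,1]}(a_{n+1}))$. Put $t_n=2^n\tau(\chi_{[1/2,1]}(a_n))$. By \eqref{e64},
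$$t_{n+1}\ge t_n-8\cdot2^n\tau(k_n),\qquad\text{and}\qquad\sum_n2^n\tau(k_n)\le4\sum_jl_j\tau(g_j)\le\frac4{100}.$$
Since $\tau(z_1-a_1)\le\tau(1-p)$, we have $t_1\ge\tau(f)-4\tau(1-p)\ge59/100$. Thus $t_n>0$, and so $\|a_n\|\ge1/2$, for all $n$.

\emph{Step 3: there is no factorization.} Put $S_n=\mathrm{Re}\,\frac1m\sum_{s\le m}x_s\otimes\bar u_{s,n}\in M\otimes M_{2^n}$, and write $p$ for $p\otimes1$. Let $P_n$ be the rank one projection of $(z_n\otimes R_n)\otimes M_{2^n}$ onto the vector $\sum_ie_i\otimes e_i$. Then $S_nP_n=P_n$ and $\|pP_n\|^2=\|P_npP_n\|=\|a_n\|\ge1/2$. Hence
$$\|(pS_np-1)pP_n\|=\|p[S_n,p]P_n\|\le\ep\le2\ep\|pP_n\|,$$
and the spectrum of $pS_np$ meets $[1-2\ep,1]$. Suppose that $\sigma$ exists. We may assume that it factors through $M_l$. For $2^{n-1}\ge l$, Lemma \ref{LGap} gives $(\sigma\otimes\mathrm{id})(S_n)\le1-\frac1{4mK}$. So $pS_np\le1-\frac1{4mK}+\ep$, which contradicts the choice of $\ep$.
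\end{proof}

We now place the tower in a simple \CA. As in \cite{D00}, simplicity is obtained by inserting finite dimensional representations in the connecting maps.

\begin{thm}\label{TExample}
There is a unital separable simple \CA\ $A\cong A\otimes\cQ$ such that

{\rm (1)} $A$ has real rank zero, stable rank one and strict comparison,

{\rm (2)} $A$ is quasidiagonal and satisfies the UCT,

{\rm (3)} $A$ has a unique normalized $2$-quasitrace $\tau$, which is a quasidiagonal trace, and $\pi_\tau(A)''\cong\cR$, and

{\rm (4)} $A$ does not have the tracial CPAP.
\end{thm}

\begin{proof}
Put $v_{i,0}=0$, and define elements of $R_n\otimes R_n$ by
$$c_{s,n}=z_n\otimes u_{s,n},\quad r_{s,n}=r_n\quad(s\le m),\qquad c_{m+i,n}=v_{i,n-1},\quad r_{m+i,n}=r_{n-1}.$$
Then $y_s=\sum_nc_{s,n}$, and
\begin{equation}\label{e65}
r_{s,n}c_{s,n}=0=c_{s,n}r_n,\qquad r_{s,n}c_{s,n+1}r_n=c_{s,n+1}.
\end{equation}
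For $s>m+2$ put $c_{s,n}=r_{s,n}=0$.

We construct matrix algebras $U_0=\C$ and $U_n=U_{n-1}\otimes V_n$. Let $B_n$ be the universal unital \CA\ generated by a unital copy of $U_n$ and contractions $X_s^{(n)}$, $s\in\N$. Scaling the generators shows that $B_n$ is homotopy equivalent to $U_n$. Compressing the generators, in a faithful representation, by finite rank projections which commute with $U_n$ shows that $B_n$ is residually finite dimensional. Fix a dense sequence in each $B_n$ when it is constructed.

Given $B_0\subset\dots\subset B_{n-1}$, choose a unital $*$-homomorphism $\rho_n:B_{n-1}\to U_{n-1}\otimes M_{d_n}$ which is $u\mapsto u\otimes1$ on $U_{n-1}$. We require that $\|\rho_n(b)\|\ge\|b\|/2$ for the first $n$ terms $b$ of each of the dense sequences chosen so far. Let $V_n=M_{1+d_n+4L_n}$, and split its unit into projections $e_n+e_n'+f_n$ of ranks $1$, $d_n$ and $4L_n$. The size $l_n$ of the matrix algebra $(1-f_n)U_n(1-f_n)$ does not depend on $L_n$. So we can choose $L_n$ with
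\begin{equation}\label{e66}
l_n\tr(1-f_n)\le2^{-n}/100.
\end{equation}
View $\rho_n$ as a map into $e_n'U_ne_n'$. Fix a unital copy of $M_2\otimes M_2$ in $f_nV_nf_n$. These copies give embeddings $j_n:R_n\otimes R_n\to U_n$ with $j_n(1)=f_1\cdots f_n$ and $j_{n}(y)=j_{n-1}(y)f_{n}$ for $y\in R_{n-1}\otimes R_{n-1}$. Define $B_{n-1}\to B_n$ to be the inclusion on $U_{n-1}$, and
$$X_s^{(n-1)}\mapsto e_nX_{s+m+2}^{(n)}e_n+\rho_n(X_s^{(n-1)})+\big(j_n(c_{s,n})+j_n(r_{s,n})X_s^{(n)}j_n(r_n)\big).$$
The right side is a contraction by \eqref{e65}. The image of $B_{n-1}$ commutes with $e_n$, $e_n'$ and $f_n$.

This map has a u.c.p.\ left inverse. Indeed, map $B_n$ to $B_{n-1}\otimes V_n$ by the identity on $U_n$, by $X_{s+m+2}^{(n)}\mapsto X_s^{(n-1)}\otimes1$, and by zero on the first $m+2$ generators, and then compress by $e_n$. So we may regard $B_{n-1}$ as a subalgebra of $B_n$. Let $B$ be the inductive limit and let $U=\bigcup_nU_n$. By \eqref{e65} and induction on $n$,
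\begin{equation}\label{e67}
f_{k+1}\cdots f_nX_s^{(k)}=\sum_{i=k+1}^nj_n(c_{s,i})+j_n(r_{s,n})X_s^{(n)}j_n(r_n)\qquad(0\le k<n).
\end{equation}

A nonzero ideal of $B$ contains a nonzero element $b$ of some $B_k$. For large $n$ it then contains the nonzero element $e_n'b=\rho_n(b)$ of $U_n$. So $B$ is simple. It is quasidiagonal, being the closure of an increasing union of residually finite dimensional algebras. In particular it has a quasidiagonal trace $\tau$. The left inverses give conditional expectations $B\to B_n$. By \cite[Proposition 2.6 and Lemma 2.7]{MN}, $B$ is therefore $KK$-equivalent to the homotopy limit of the $B_n$, and so it satisfies the UCT.

Let $B^\circ$ be the set of $b\in B$ for which there are projections $q\in U$, of trace arbitrarily close to $1$, with $bq\in U$ and $qb\in U$. This is a $*$-subalgebra containing $U$. For sums, take infima of projections. For products, suppose that $b_1q_1,b_2q_2\in U$, and let $q\in U$ be the largest subprojection of $q_2$ with $(1-q_1)b_2q=0$. Then $b_1b_2q\in U$ and $\tr(q)\ge\tr(q_1)+\tr(q_2)-1$. The other side is similar.

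Every generator $X$ of every $B_i$ lies in $B^\circ$. Indeed, for $k\ge i$ we can write $X$ as an element of $U_k$ plus a finite number $N_k$ of terms $uX_s^{(k)}u'$ with $u,u'\in U_k$. For $n>k$, the projection $G=f_{k+1}\cdots f_n$ commutes with $B_k$. By \eqref{e67}, $GX\in U_n+hBh$ for a projection $h\in U_n$ with $\tr(h)\le N_k2^{2-n}$. Take $q=G\wedge(1-h)$, with $k$ large and then $n$ large. Thus $B^\circ$ is dense.

For self-adjoint $b\in B^\circ$ and $q$ as in the definition, $u=b-(1-q)b(1-q)$ lies in $U$, and
$$u-\|b\|(1-q)\le b\le u+\|b\|(1-q).$$
A normalized $2$-quasitrace preserves order and agrees with $\tr$ on $U$. Hence it equals $\tau$. The same inequality shows that $U$ is $\|\cdot\|_{2,\tau}$-dense in $B$, so $\pi_\tau(B)''\cong\cR$. Put $A=B\otimes\cQ$. Then (2) and (3) hold, and (1) follows from \cite[Corollary 6.6]{R91} and \cite[Theorems 5.2 and 7.2]{R92}.

It remains to prove (4). In $M=\pi_\tau(A)''$, put $x_s=X_s^{(0)}$ for $s\le m+2$, and
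$$f=\prod_{n\ge1}f_n,\qquad g_j=(1-f_j)\prod_{n>j}f_n.$$
These projections commute with the $x_s$. By \eqref{e66} their sum is $1$, and (3) of Proposition \ref{PTower} holds. The maps $fj_n(\cdot)$ are compatible, and extend to a normal unital embedding $\cR\bar\otimes\cR\subset fMf$. Letting $n\to\infty$ in \eqref{e67} gives $fx_s=y_s$. Also, $(1-f_j)B_{j-1}$ lies in the algebra generated by $(1-f_j)U_j(1-f_j)$ and the elements $e_jX_t^{(j)}e_j$ with $t>m+2$. The latter elements are annihilated by $f_{j+1}$, which commutes with $B_j$. So the $g_jx_s$ lie in $g_jU_jg_j\cong M_{l_j}$.

Thus Proposition \ref{PTower} applies. Definition \ref{DCPAP} therefore fails for $\{x_1,\dots,x_{m+2}\}$, the number $\ep$ of that proposition, and a projection $a\in1\otimes\cQ$ of trace $1/10$.
\end{proof}

\section{Characterizations of finite tracial nuclear dimension}

In the following theorem, the equivalence of (1), (2) and (3) is due to Fu and Lin, given \cite{CETWW}. The new conditions are (4) and (5).

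\begin{thm}\label{TMain}
Let $A$ be a unital separable simple infinite dimensional \CA. Then the following are equivalent:

{\rm (1)} $A$ has finite tracial nuclear dimension,

{\rm (2)} $A$ is asymptotically tracially in $\cN_1$,

{\rm (3)} $A$ is asymptotically tracially in $\cN_{\cZ,s,s}$,

{\rm (4)} $A$ is asymptotically tracially in $\cN$ and has strict comparison,

{\rm (5)} $A$ has the tracial CPAP and strict comparison.
\end{thm}

\begin{proof}
(2) $\Rightarrow$ (1) is trivial, (1) $\Rightarrow$ (3) is in \cite[Theorem 9.3]{FL}, and (3) $\Rightarrow$ (4) follows from \cite[Theorem 9.1]{FL}. Lemma \ref{LCorner}(1) gives (4) $\Rightarrow$ (5). Theorems \ref{TModel} and \ref{TTW} give (5) $\Rightarrow$ (2).
\end{proof}

\begin{thm}\label{TExact}
Let $A$ be a unital separable simple infinite dimensional exact \CA\ which satisfies the UCT. Then the conditions of Theorem \ref{TMain} are equivalent to

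{\rm (6)} $A$ has strict comparison, every trace of $A$ is amenable, and $A$ is nuclear or has (SP).

\noindent
The UCT is not needed if $T(A)=\emptyset$, or if $A$ is quasidiagonal and $KK$-equivalent to a separable nuclear \CA.
\end{thm}

\begin{proof}
(5) $\Rightarrow$ (6) is Lemma \ref{LCorner}(3). Assume (6). We must verify the tracial CPAP. This is clear if $A$ is nuclear. If $T(A)=\emptyset$, then $A$ is purely infinite and Proposition \ref{PPI} applies. In the remaining case we use Theorem \ref{TCut}. If $A$ satisfies the UCT, then it is $KK$-equivalent to a commutative \CA\ and is quasidiagonal by Theorem \ref{TTraces}(2), so the hypotheses of that theorem hold.
\end{proof}

\begin{cor}
Let $A$ be a unital separable simple infinite dimensional exact \CA\ which satisfies the UCT, with $T(A)\ne\emptyset$. Then $A$ has tracial rank zero if and only if it has real rank zero and strict comparison and all its traces are amenable.
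\end{cor}

\begin{proof}
Combine Theorems \ref{TTAF} and \ref{TTraces}(2).
\end{proof}

\begin{rem}
(1) The two conditions in Theorem \ref{TMain}(5) are independent. Villadsen's algebras \cite{V} are nuclear and fail strict comparison. The algebra of Theorem \ref{TExample} has strict comparison and fails the tracial CPAP.

(2) The algebra of Theorem \ref{TExample} satisfies the UCT, condition (6) of Theorem \ref{TExact} and condition (2) of Theorem \ref{TTAF}. So exactness cannot be removed from either theorem.

(3) We do not know whether (6) implies (1) for every exact $A$. Our proof uses the UCT only to obtain quasidiagonality and to apply Theorem \ref{TKS}(2). By Theorem \ref{TTAF}, the implication also holds without the UCT when $A$ has real rank zero and its traces are quasidiagonal.
\end{rem}

\end{document}
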